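\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\GRic}{\operatorname{GRic}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title[Parallel sections and Heterotic Supergravity]
{Parallel sections, generalized Ricci curvature and Heterotic Supergravity}
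\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garcia-Fernandez's theorem that the field equations
of heterotic supergravity express the vanishing of a generalized Ricci tensor
on a transitive Courant algebroid. On a section which is parallel at one
point, this tensor is the Bakry--\'Emery Ricci tensor plus the weighted
codifferential of a single two-form. The field equations then follow from the
product rule.
\end{abstract}

\maketitle

\section{Introduction}

A generalized connection, in the sense of Gualtieri \cite{Gu}, differentiates
the sections of a Courant algebroid along the algebroid itself. In the
presence of a generalized metric it has a Ricci tensor, in which Coimbra,
Strickland-Constable and Waldram \cite{CSW} recognized field equations of
type II supergravity. The heterotic theory calls for a different algebroid,
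because its three-form obeys the Bianchi identity
\begin{equation}\label{eq:bianchi}
dH=\alpha'(\tr R\wedge R-\tr_\fk F_A\wedge F_A).
\end{equation}
Garcia-Fernandez \cite{GF14} built this identity into a transitive Courant
algebroid $E$. He encoded the metric, the three-form and the connections in a
decomposition $E=V_+\oplus V_-$, and the dilaton in a torsion-free generalized
connection. His main result \cite[Theorem 5.4]{GF14} says that the heterotic
equations of motion are equivalent to
$$
\GRic=0.
$$
Our aim is a short and self-contained proof of this theorem.

The original proof expands the generalized curvature, a sum of more than
twenty terms, and then contracts it. That method is followed again in
\cite[Appendix A]{SGLS}. Other treatments use spinors \cite{CMTW} or reduction
from the principal bundle \cite{JV}, and further explicit calculations appear
in \cite{GF19,GGS,KSV,SSEV}. The work closest to ours is that of \v Severa and
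Valach \cite{SV}, who define the Ricci tensor through a divergence operator by
\begin{equation}\label{eq:SV}
\dv[b,a]_+-\pi(b)(\dv a)-\tr_{V_+}[[\,\cdot\,,b]_-,a]_+,
\qquad a\in\Gamma(V_+),\ b\in\Gamma(V_-).
\end{equation}
They evaluate it in the exact case by comparison with the Ricci tensor of a
connection with skew torsion. Cavalcanti, Pedregal and Rubio \cite{CPR} proved
that \eqref{eq:SV} agrees with the trace of the curvature (see also
\cite[Proposition 4.5]{SSV}).

In Section \ref{sec:algebroid} we recover the fields $g$ and $H$, the
curvature $F$ and the Bianchi identity from the Courant axioms. In Section
\ref{sec:connection} we read off from the definition of the connection the
little that is needed about it. The derivative of $a=Z+gZ+t\in\Gamma(V_+)$
along $b=Y-gY\in V_-$ has anchor $\nabla_YZ+g^{-1}i_Y\beta$, where $\nabla$ is
the Levi-Civita connection and
$$
\beta=c(F,t)-\tfrac12\, i_ZH
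$$
is a two-form. Here $t$ is a section of the adjoint bundle and $c$ is its
pairing.

The main step is in Section \ref{sec:ricci}. We extend $a$ from a point $x$ so
that its derivatives along $V_-$ vanish at $x$. For such a section the trace of
the curvature can be taken at sight, and at $x$ it equals
\begin{equation}\label{eq:intro}
\GRic(b,a)=(\Ric^g+2\nabla d\phi)(Y,Z)+e^{2\phi}d^*(e^{-2\phi}\beta)(Y),
\end{equation}
where $\phi$ is the dilaton. One use of the product rule turns the last
summand into all the terms of the field equations that contain $H$ or $F$.
None of them has to be cancelled. The theorem is deduced in Section
\ref{sec:sugra}, where we also settle a sign and a factor in its printed
statement (Remark \ref{rem:conventions}).

Our Lemma \ref{lem:trace} is the case of the \v Severa--Valach formula in which
the double bracket vanishes, and its proof borrows from \cite{CPR} the idea of
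commuting the connection with a trace. What we add is the choice of extension
and the identity \eqref{eq:intro}, which we have not seen in the literature.
Together they remove three steps from the route through \eqref{eq:SV}: finding
the derivative of $V_-$ along $V_+$, evaluating the double bracket, and
computing the Ricci tensor of a connection with torsion. From \cite{GF14} we
use only definitions.

\section{Transitive Courant algebroids and admissible metrics}
\label{sec:algebroid}

This section sets up the dictionary between generalized metrics and classical
fields. The results are known \cite{Se,Va,CSX,GF14}, and we include short
proofs. Writing the bracket in terms of a metric connection is an idea of
Vaisman \cite{Va}.

\subsection{The reduced algebroid}

Let $p\colon P\to M$ be a principal $G$-bundle over an $n$-manifold, and put
$T=TM$. Let $c$ be a non-degenerate invariant symmetric form on the Lie algebra
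of $G$, for which the first Pontryagin class of $P$ vanishes. Choose a
connection $\bA_0$, with curvature $F_0$ and Chern--Simons form $CS(\bA_0)$,
and a three-form $H_0$ with $dH_0=c(F_0\wedge F_0)$. Give $TP\oplus T^*P$ the
pairing $\la U+\eta,U+\eta\ra=\eta(U)$ and the Dorfman bracket twisted by
$p^*H_0-CS(\bA_0)$.

The Courant algebroid $E$ of \cite[\S2]{GF14} is the reduction \cite{BCG} of
$TP\oplus T^*P$ by the lifted action $z\mapsto Y_z-c(z,\bA_0\,\cdot)$, where
$Y_z$ is the fundamental vector field. Its sections are the invariant sections
orthogonal to this action, namely
$$
U+c(\bA_0U,\bA_0\,\cdot)+p^*\xi,\qquad U\in\Gamma(TP)^G,\quad \xi\in\Omega^1(M).
$$
They carry the inherited bracket and pairing, and the anchor $\pi$ is given by
$p_*U$. Projection to $U$ is thus a bracket-preserving surjection
$q\colon E\to TP/G$ with kernel $T^*$, and
\begin{equation}\label{eq:pairing}
\la\xi,e\ra=\tfrac12\,\xi(\pi e),\qquad \la k,k'\ra=c(qk,qk')
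\end{equation}
for $\xi\in T^*$, $e\in E$ and $k,k'\in\Ker\pi$. We shall use only these
properties and the Courant axioms
\begin{align}
[e_1,[e_2,e_3]]&=[[e_1,e_2],e_3]+[e_2,[e_1,e_3]],\tag{C1}\\
\pi(e_1)\la e_2,e_3\ra&=\la[e_1,e_2],e_3\ra+\la e_2,[e_1,e_3]\ra,\tag{C2}\\
\pi(e_3)\la e_1,e_2\ra&=\la[e_1,e_2]+[e_2,e_1],e_3\ra.\tag{C3}
\end{align}

\subsection{Admissible metrics}

An \emph{admissible metric} is a subbundle $V_+\subset E$ on which the pairing
is non-degenerate and which is complementary to $T^*$. Write $V_-=V_+^\perp$,
and let $e_\pm$ be the components of $e\in E=V_+\oplus V_-$.

Since $\Ker\pi=(T^*)^\perp$, the bundle $V_-$ is complementary to $\Ker\pi$.
Hence each $Y\in T$ has a unique lift $b_Y\in V_-$, and
$g(X,Y)=-\la b_X,b_Y\ra$ is a pseudo-Riemannian metric. By \eqref{eq:pairing},
the lift $Y\mapsto b_Y+gY$ is isotropic, and we use it to regard $T$ as a
subbundle of $E$. Its image under $q$ is the horizontal distribution of a
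connection $\bA$ on $P$, with curvature $F$. The orthogonal complement of
$T\oplus T^*$ is identified with $\ad P$ by $q$. We obtain
$$
E=T\oplus\ad P\oplus T^*,\qquad \la X+r+\xi,X+r+\xi\ra=\xi(X)+c(r,r),
$$
$$
V_-=\{Y-gY\},\qquad V_+=\{Z+gZ+t : t\in\ad P\}.
$$
Finally, put $H(X,Y,Z)=2\la[X,Y],Z\ra$, with the bracket taken in $E$. These
are the fields $(g,H,\bA)$ attached to $V_+$ in \cite[\S3.2]{GF14}.

Let $\nabla$ denote the Levi-Civita connection of $g$, coupled to $\bA$ on
$\ad P$. On $E$ it preserves the pairing, the three summands and $V_\pm$. We
abbreviate $\nabla_{\pi e}$ to $\nabla_e$. The Lie bracket of
$TP/G=T\oplus\ad P$ is
\begin{equation}\label{eq:atiyah}
[X+r,Y+t]=[X,Y]-F(X,Y)+\nabla_Xt-\nabla_Yr+[r,t],
\end{equation}
where $[r,t]$ is the bracket of vertical vector fields.

\begin{lemma}\label{lem:bracket}
$H$ is a three-form and $dH=c(F\wedge F)$. For sections $e_i=X_i+r_i+\xi_i$ of
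$E$,
\begin{equation}\label{eq:bracket}
\la[e_1,e_2],e_3\ra=\la\nabla_{e_1}e_2-\nabla_{e_2}e_1,e_3\ra
+\la\nabla_{e_3}e_1,e_2\ra+\chi(e_1,e_2,e_3),
\end{equation}
where $\chi$ is the three-form on $E$ given by
\begin{equation}\label{eq:chi}
\chi(e_1,e_2,e_3)=\tfrac12H(X_1,X_2,X_3)
-\sum_{\mathrm{cyclic}}c(F(X_1,X_2),r_3)+c([r_1,r_2],r_3).
\end{equation}
\end{lemma}

\begin{proof}
Define $\chi$ by \eqref{eq:bracket}. It is skew in $e_1,e_2$ by (C3), skew in
$e_2,e_3$ by (C2), and tensorial in $e_3$, so it is a three-form. On the
isotropic, $\nabla$-invariant subbundle $T$ it equals $\frac12H$. It remains to
check \eqref{eq:chi} for $e_3\in\Ker\pi$. In that case
$\chi(e_1,e_2,e_3)=\la k,e_3\ra$ with
$k=[e_1,e_2]-\nabla_{e_1}e_2+\nabla_{e_2}e_1$. As $\nabla$ is torsion-free on
$T$, \eqref{eq:atiyah} gives $qk=[r_1,r_2]-F(X_1,X_2)$. So $k\in\Ker\pi$, and
\eqref{eq:chi} follows from \eqref{eq:pairing}.

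For the Bianchi identity, take coordinate vector fields $X_i$, viewed in $E$.
Then $q[X_i,X_j]=-F_{ij}$, so (C2) and (C3) give
\begin{align*}
\la[X_i,[X_j,X_k]],X_l\ra&=\tfrac12\partial_iH_{jkl}-c(F_{jk},F_{il}),\\
\la[[X_1,X_2],X_3],X_4\ra&=\tfrac12\partial_4H_{123}-\la[X_3,[X_1,X_2]],X_4\ra.
\end{align*}
Hence (C1), paired with $X_4$, reads
\begin{multline*}
\partial_1H_{234}-\partial_2H_{134}+\partial_3H_{124}-\partial_4H_{123}\\
=2\big(c(F_{12},F_{34})-c(F_{13},F_{24})+c(F_{14},F_{23})\big),
\end{multline*}
which is $dH=c(F\wedge F)$.
\end{proof}

\section{Torsion-free connections and their divergence}\label{sec:connection}

We now recall the generalized connection $D=D^\varphi$ which
\cite[\S3.3]{GF14} attaches to $V_+$ and a one-form $\varphi\in\Omega^1(M)$.
Set
$$
\chi^\varphi(e_1,e_2,e_3)=\varphi(\pi e_2)\la e_1,e_3\ra-\varphi(\pi e_3)\la e_1,e_2\ra .
$$
By definition $D$ preserves $V_+$ and $V_-$, and for $e',e''\in\Gamma(V_\pm)$,
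\begin{equation}\label{eq:D}
\la D_ee',e''\ra=\la\nabla_ee',e''\ra+\chi(e_\mp,e',e'')
+\tfrac13(\chi+\chi^\varphi)(e_\pm,e',e'').
\end{equation}
The cyclic sum of the tensor $D-\nabla$ is $\chi$, so \eqref{eq:bracket} holds
with $D$ in place of $\nabla$ and no $\chi$ term. This is the statement that
$D$ is torsion-free.

From now on $a=Z+gZ+t$ and $b=Y-gY$ are sections of $V_+$ and $V_-$. For a
vector field $X$ and with $\dv X=\tr\nabla X$, we write
$$
\theta=\frac{\rk V_+-1}{3}\,\varphi,\qquad \dv_\theta X=\dv X+\theta(X),
$$
and we attach to $a$ the two-form
\begin{equation}\label{eq:beta}
\beta=c(F,t)-\tfrac12\,i_ZH .
\end{equation}
The next lemma contains everything we need to know about $D$. Its first part is
the familiar description of the mixed derivative by the bracket \cite{Hi,Gu}.

\begin{lemma}\label{lem:D}
\leavevmode
\begin{enumerate}
\item[(i)] $D_ba=[b,a]_+$.
\item[(ii)] The components of $D_ba$ in $T$ and in $\ad P$ are
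$$
\nabla_YZ+g^{-1}i_Y\beta\qquad\text{and}\qquad\nabla_Yt-F(Y,Z).
$$
\item[(iii)] The endomorphism $e\mapsto D_ea$ of $V_+$ has trace $\dv_\theta Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a'=Z'+gZ'+t'\in V_+$. By \eqref{eq:D},
$$
\la D_ba,a'\ra=\la\nabla_Ya,a'\ra+\chi(b,a,a').
$$
This equals $\la[b,a],a'\ra$ by \eqref{eq:bracket}, since $\nabla b$ takes
values in $V_-$. That proves (i). Part (ii) follows from
$\la a,a'\ra=g(Z,Z')+c(t,t')$ and from \eqref{eq:chi}, which gives
$$
\chi(b,a,a')=\beta(Y,Z')-c(F(Y,Z),t').
$$
For (iii), take traces in \eqref{eq:D}. The map $e\mapsto\nabla_ea$ factors
through $\pi$, so it has the trace of $X\mapsto\pi\nabla_Xa=\nabla_XZ$, which
is $\dv Z$. The three-form $\chi$ contributes a skew endomorphism, of trace
zero. The tensor $\frac13\chi^\varphi$ contributes
$\frac13(\rk V_+-1)\varphi(Z)=\theta(Z)$.
\end{proof}

\section{Generalized Ricci curvature}\label{sec:ricci}

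This section computes the generalized Ricci tensor of $D$, in any dimension and
signature and for any $\varphi$.

\subsection{The trace on a parallel section}

For $e\in\Gamma(V_+)$ we have $[e,b]=-[b,e]$ by (C3), so the curvature and the
Ricci tensor of \cite[\S4]{GF14} are
$$
\GR(e,b)a=D_eD_ba-D_bD_ea+D_{[b,e]}a,\qquad
\GRic(b,a)=\tr_{V_+}\big(e\mapsto\GR(e,b)a\big).
$$
The Leibniz rule shows that $\GR$ is tensorial in $e$, $b$ and $a$. To evaluate
it at $x\in M$ we may therefore extend these vectors as we please.

Call $a$ \emph{parallel at $x$} if $D_{b'}a=0$ for every $b'\in(V_-)_x$. Since
$Y\mapsto D_{Y-gY}$ is an ordinary connection on $V_+$, every vector of
$(V_+)_x$ has such an extension.

\begin{lemma}\label{lem:trace}
If $a$ is parallel at $x$, then at $x$
$$
\GRic(b,a)=\dv_\theta(\pi D_ba)-Y(\dv_\theta Z).
$$
\end{lemma}

\begin{proof}
Let $S$ be the endomorphism $e\mapsto D_ea$ of $V_+$. At $x$ only the
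$V_+$-component of $[b,e]$ contributes to $D_{[b,e]}a$, and this component is
$D_be$ by Lemma \ref{lem:D}(i). Thus, at $x$,
$$
\GR(e,b)a=D_e(D_ba)-\big(D_b(Se)-S(D_be)\big)=D_e(D_ba)-(D_bS)e.
$$
Take the trace, using $\tr(D_bS)=Y(\tr S)$ and Lemma \ref{lem:D}(iii).
\end{proof}

\subsection{The Ricci tensor in classical terms}

Let $v_j$ and $v^j$ be $g$-dual frames of $T$, and sum over repeated indices.
For a form $\omega$ with values in $\mathbb R$ or $\ad P$, put
$$
d^*_\theta\omega=-i_{v^j}\nabla_{v_j}\omega-i_{g^{-1}\theta}\,\omega .
$$
We also use the contractions
\begin{align*}
H\circ H(Y,Z)&=H(Y,v_j,v_k)H(Z,v^j,v^k),\\
F\circ F(Y,Z)&=c(F(Y,v_j),F(Z,v^j)),\\
(\omega\ip H)(Y)&=\tfrac12\,\omega(v_j,v_k)H(v^j,v^k,Y)
\qquad\text{for a two-form }\omega.
\end{align*}

Choose $a$ parallel at $x$, and choose $Y$ with $\nabla Y=0$ at $x$. All the
equalities below hold at $x$. By Lemmas \ref{lem:trace} and \ref{lem:D}(ii),
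\begin{equation}\label{eq:split}
\GRic(b,a)=\big(\dv_\theta\nabla_YZ-Y(\dv_\theta Z)\big)+\dv_\theta(g^{-1}i_Y\beta).
\end{equation}
Since $[X,Y]=-\nabla_YX$, the Riemann tensor is
$$
R^g(X,Y)Z=\nabla_X(\nabla_YZ)-\big(\nabla_Y(\nabla Z)\big)X,
$$
and its trace over $X$ is $\Ric^g(Y,Z)=\dv\nabla_YZ-Y(\dv Z)$. So the first
summand of \eqref{eq:split} is $\Ric^g(Y,Z)-(\nabla_Y\theta)(Z)$. The second is
\begin{equation}\label{eq:codiff}
(\nabla_{v_j}\beta)(Y,v^j)+\beta(Y,g^{-1}\theta)=(d^*_\theta\beta)(Y).
\end{equation}
We have arrived at the general form of \eqref{eq:intro}:
\begin{equation}\label{eq:key}
\GRic(b,a)=\Ric^g(Y,Z)-(\nabla_Y\theta)(Z)+(d^*_\theta\beta)(Y).
\end{equation}

Now insert $\beta=\frac12H(\cdot,Z,\cdot)+c(F,t)$ into \eqref{eq:codiff}. The
product rule gives
\begin{align*}
(d^*_\theta\beta)(Y)={}&-\tfrac12(d^*_\theta H)(Y,Z)+c\big((d^*_\theta F)(Y),t\big)\\
&+\tfrac12H(Y,\nabla_{v_j}Z,v^j)+c\big(F(Y,v^j),\nabla_{v_j}t\big).
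\end{align*}
By Lemma \ref{lem:D}(ii), the condition that $a$ is parallel at $x$ says that
$$
\nabla_{v_j}Z=-\beta(v_j,v_k)v^k,\qquad \nabla_{v_j}t=F(v_j,Z).
$$
The last two terms are therefore
\begin{align*}
\tfrac12H(Y,\nabla_{v_j}Z,v^j)&=(\beta\ip H)(Y)
=c\big((F\ip H)(Y),t\big)-\tfrac14H\circ H(Y,Z),\\
c\big(F(Y,v^j),\nabla_{v_j}t\big)&=-F\circ F(Y,Z).
\end{align*}
Substituting in \eqref{eq:key} yields a tensorial identity at the arbitrary
point $x$. We have proved the following.

\begin{proposition}\label{prop:ricci}
For all $b=Y-gY\in V_-$ and $a=Z+gZ+t\in V_+$,
\begin{align*}
\GRic(b,a)={}&\Big(\Ric^g-\nabla\theta-\tfrac14H\circ H-F\circ F
-\tfrac12d^*_\theta H\Big)(Y,Z)\\
&+c\big((d^*_\theta F+F\ip H)(Y),t\big).
\end{align*}
\end{proposition}

\section{Application to heterotic supergravity}\label{sec:sugra}

We specialize to the setting of \cite[\S5.2]{GF14}. Let $M$ be a
ten-dimensional spin manifold. Let $P$ be the fibre product of a gauge bundle
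$P_{YM}$, with compact structure group $K$, and the $SL(10,\mathbb R)$-bundle
of frames of $M$. Write $\tr_\fk$ and $\tr$ for the non-degenerate trace forms
on the two Lie algebras. Fix $\alpha'>0$, and assume that the first Pontryagin
class of $P$ vanishes for
\begin{equation}\label{eq:c}
c=\alpha'(\tr-\tr_\fk).
\end{equation}
Let $E$ be the algebroid of Section \ref{sec:algebroid}.

Consider an admissible metric for which $g$ has signature $(1,9)$ and $\bA$ is
the product of a gauge field $A$ and a $g$-compatible connection $\nabla^T$.
Then $F=F_A+R$, where $R$ is the curvature of $\nabla^T$. Given a dilaton
$\phi\in C^\infty(M)$, let $D^\phi$ be the connection \eqref{eq:D} with
$$
\varphi=\frac{-6}{\rk V_+-1}\,d\phi .
$$
The field equations are the Bianchi identity \eqref{eq:bianchi} together with
\begin{equation}\label{eq:motion}
\begin{split}
\Ric^g+2\nabla d\phi-\tfrac14H\circ H+\alpha'\tr_\fk F_A\circ F_A-\alpha'\tr R\circ R&=0,\\
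d^*(e^{-2\phi}H)&=0,\\
d_A^*(e^{-2\phi}F_A)+e^{-2\phi}F_A\ip H&=0,\\
d_{\nabla^T}^*(e^{-2\phi}R)+e^{-2\phi}R\ip H&=0.
\end{split}
\end{equation}
Here $\tr_\fk F_A\circ F_A$ and $\tr R\circ R$ are defined like $F\circ F$,
with $\tr_\fk$ and $\tr$ in place of $c$.

\begin{theorem}[Garcia-Fernandez {\cite[Theorem 5.4]{GF14}}]\label{th:het}
The generalized Ricci tensor of $(V_+,D^\phi)$ vanishes if and only if
$(g,\phi,H,A,\nabla^T)$ solves \eqref{eq:bianchi} and \eqref{eq:motion}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bracket} and \eqref{eq:c}, the identity \eqref{eq:bianchi}
holds for every such $V_+$. Our choice of $\varphi$ gives $\theta=-2d\phi$, and
so $d^*_\theta\omega=e^{2\phi}d^*(e^{-2\phi}\omega)$, with $d^*$ coupled to
$\bA$ on $\ad P$.

In Proposition \ref{prop:ricci} the vectors $Z$ and $t$ vary independently, so
$\GRic=0$ if and only if both lines of the formula vanish. In the first line
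$d^*_\theta H$ is skew and the other terms are symmetric. Its vanishing is
therefore equivalent to the first two equations of \eqref{eq:motion}. As $c$ is
non-degenerate, the second line vanishes if and only if
$d^*_\theta F+F\ip H=0$. The components of this equation in the two summands of
$\ad P$ are the last two equations of \eqref{eq:motion}.
\end{proof}

\begin{remark}\label{rem:conventions}
Two points matter when comparing with the arXiv version of \cite{GF14}.

First, the term $F\ip H$ is written there as $\frac12*(F\wedge*H)$. That
expression is evaluated by the identity displayed before
\cite[Proposition 4.2]{GF14}, which in the present dimension and signature reads
$$
i_Y*(F\wedge*H)=-F\big(v_j,g^{-1}H(v^j,Y,\cdot)\big)=2(F\ip H)(Y).
$$
So \eqref{eq:motion} is the system treated there. With the usual normalization
of the Hodge star one has $*(F\wedge*H)=F\ip H$, and the factor $\frac12$ must
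be dropped (compare the corrected equations in \cite[\S5]{GFGM}).

Second, one display in \cite[\S5.2]{GF14} gives $c$ the sign opposite to
\eqref{eq:c}. This is a misprint: the Bianchi identity and the Einstein
equation stated there both require \eqref{eq:c}.
\end{remark}

\begin{remark}
Proposition \ref{prop:ricci} places no restriction on the quadratic Lie
algebra. Taking $P=P_{YM}$ gives the Einstein--Yang--Mills version of the
theorem, and taking $G$ trivial gives the equations for $g$ and $H$ in the type
II theory. As in \cite[Theorem 5.4]{GF14}, the scalar equation for the dilaton
is not part of the statement.
\end{remark}

\end{document}
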